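\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\overline{H}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\begin{document}

\title{Sums of many dilates of a set with small sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an abelian group with $|A+A|\leq K|A|$. We show that
\[ |\lambda_1\cdot A+\dots+\lambda_h\cdot A|\leq K^{C(h+\log(|\lambda_1|+\dots+|\lambda_h|))}|A| \]
for all nonzero integers $\lambda_i$, where $C$ is an absolute constant. This answers a question of Bukh, in the stronger form proposed by Bush and Zhao. For every list of two or more coprime coefficients, the exponent is best possible apart from the value of $C$. The proof is by entropy and does not use any form of Freiman's theorem.
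\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Once the sumset of a finite set is small, every other linear expression in that set is small too, and one would like to know the rate of exchange. Let $A$ be a finite nonempty subset of an abelian group $G$. We write $mA=A+\dots+A$ for the $m$-fold sum and $\lambda\cdot A=\{\lambda a:a\in A\}$ for the dilate. If $|A+A|\leq K|A|$, the Pl\"unnecke--Ruzsa inequality (see \cite{tv}) states that
\begin{equation}\label{plun}
|kA-lA|\leq K^{k+l}|A|.
\end{equation}
Now take nonzero integers $\lambda_1,\dots,\lambda_h$, and put $L=|\lambda_1|+\dots+|\lambda_h|$. By \eqref{plun} the set $\lambda_1\cdot A+\dots+\lambda_h\cdot A$ has at most $K^L|A|$ elements. This estimate treats a dilate as if it were an iterated sum, and it is very wasteful.

\begin{definition}
The \emph{exponent} $p(\lambda_1,\dots,\lambda_h)$ is the least number $p$ such that
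\[ |\lambda_1\cdot A+\dots+\lambda_h\cdot A|\leq K^p|A| \]
whenever $A$ is a finite subset of an abelian group and $|A+A|\leq K|A|$.
\end{definition}

By expanding the coefficients in base $2$, Bukh \cite{bukh} proved that
\[ p(\lambda_1,\dots,\lambda_h)\leq 7+12\sum_{i=1}^h\log_2(1+|\lambda_i|). \]
If $|\lambda_i|\leq 2^h$ for all $i$, this is $O(h^2)$. His proof gives $O(h)$ when each coefficient has boundedly many nonzero binary digits, and he asked whether $O(h)$ holds without any condition on the digits. Bush and Zhao \cite{bz} reached $O(h^2/\log h)$ by grouping coefficients which share digits. They also put the question in the sharper form $p=O(h+\log L)$.

Another approach is through Freiman's theorem, since the conjectured bound is easy for progressions. In this way Schoen and Shkredov \cite{ss} obtained an exponent $O(h+\log L)$ multiplied by a power of $\log 2K$; see \cite[\S 4]{bz}. The best version of Freiman's theorem known to us is that of Raghavan \cite{rag}, and it reduces the extra factor to $\log\log 3K$. The polynomial Freiman--Ruzsa conjecture would remove this factor. That conjecture is open in $\Z$, and we shall manage without it.

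We now state our results. The letter $C$ denotes an absolute constant, not always the same one.

\begin{theorem}\label{thm1}
Let $A$ be a finite subset of an abelian group with $|A+A|\leq K|A|$. Let $\lambda_1,\dots,\lambda_h$ be nonzero integers and let $L=|\lambda_1|+\dots+|\lambda_h|$. Then
\[ |\lambda_1\cdot A+\dots+\lambda_h\cdot A|\leq K^{C(h+\log L)}|A|. \]
\end{theorem}

\begin{theorem}\label{thm2}
If $h\geq2$ and the nonzero integers $\lambda_1,\dots,\lambda_h$ have no common factor, then
\[ \max(h-1,\log_2L)\leq p(\lambda_1,\dots,\lambda_h)\leq C(h+\log L). \]
\end{theorem}

Bukh's argument shows that $A+2\cdot A+\dots+2^{r-1}\cdot A$ has size at most $K^{Cr}|A|$. We deduce Theorem \ref{thm1} from the fact that, on a large subset of $A$, the same bound survives when each power of $2$ is used $2r$ times.

\begin{theorem}\label{thm3}
Let $A$ be a finite subset of an abelian group with $|A+A|\leq K|A|$, and let $r\geq1$. There is a set $T\subseteq A$ with $|T|\geq K^{-C}|A|$ and
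\[ \Bigl|\sum_{j=0}^{r-1}2^j\cdot(rT-rT)\Bigr|\leq K^{Cr}|A|. \]
\end{theorem}

Our constants are effective but extremely large.

The method comes from the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{ggmt}, and from Raghavan's use of it in groups of unbounded torsion \cite{rag}. We look for a random variable of small entropy which hides all of $X,2X,\dots,2^{r-1}X$ when added to them, $X$ being spread over a large part of $A$. In \S\ref{sec2} we define such ``noises''. In \S\ref{sec3} we choose $X$ and describe three operations on noises. In \S\ref{sec4} we show that these operations always allow a certain improvement, and in \S\ref{sec5} we use this to find the noise that we want. The theorems are proved in \S\ref{sec6}.

\section{Entropy and noise}\label{sec2}

All our random variables take finitely many values. We write $H$ for Shannon entropy (with natural logarithms), $I$ for mutual information and $\KL$ for Kullback--Leibler divergence. We use the chain rule, submodularity and data processing freely, as well as the fact that adding an independent variable cannot decrease entropy. Variables which occur in a sum are independent unless a dependence has been specified. For a $G$-valued variable $X$ and an integer $c$, the symbol $cX$ means the multiple of $X$, whereas $X^{(m)}$ is the sum of $m$ independent copies of $X$.

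\begin{definition}
A \emph{noise} $(N|U)$ is a $G$-valued random variable $N$ together with an arbitrary random variable $U$, possibly dependent on it. If $\xi$ is $G$-valued and independent of $(N,U)$, we put
\[ i(\xi;N|U)=H(N+\xi|U)-H(N|U)=I(\xi:N+\xi\,|\,U). \]
We omit $U$ when it is constant.
\end{definition}

Thus $i(\xi;N|U)$ is the amount that someone who knows $U$ learns about $\xi$ from $N+\xi$.

\begin{lemma}\label{basic}
Let $N$ and $N'$ be conditionally independent given $U$, let $\xi$ be independent of $(N,N',U)$, and let $c\in\Z$. Then
\begin{align}
i(\xi;N+N'|U)&\leq i(\xi;N|U),\label{kv}\\
i(c\xi;cN|U)&\leq i(\xi;N|U),\label{mult}\\
I(\xi:N+\xi,N'-\xi\,|\,U)&\leq i(\xi;N|U)+i(-\xi;N'|U).\label{two}
\end{align}
\end{lemma}

\begin{proof}
The left sides of \eqref{kv} and \eqref{mult} are $I(\xi:N+\xi+N'|U)$ and $I(\xi:c(N+\xi)|U)$, so both follow from data processing. The left side of \eqref{two} equals $H(N+\xi,N'-\xi|U)-H(N|U)-H(N'|U)$, and we apply subadditivity to the first term.
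\end{proof}

Inequality \eqref{kv} goes back to Kaimanovich and Vershik \cite{kv}.

\begin{lemma}\label{horner}
For independent $G$-valued variables $N,X,B$ we have
\[ H(2N+2X+B)\leq H(N+X)+H(2X+B)-H(X). \]
\end{lemma}

\begin{proof}
This says that $i(2N;2X+B)\leq i(N;X)$, which follows from \eqref{kv} and \eqref{mult}.
\end{proof}

\section{An optimal pair and its dilates}\label{sec3}

From here until the end of \S\ref{sec5} we fix a set $A$ with $|A+A|\leq K|A|$, where $K>1$. Let $0<\eta\leq1/100$; in \S\ref{sec5} it will be given an absolute value. Put
\[ \theta=\tfrac12+\eta,\qquad \Delta=2\eta^{-1}\log K. \]
Among all pairs of independent $A$-valued random variables, choose a pair $X,Y$ which minimises
\[ \tau(X,Y)=H(X+Y)-\theta\bigl(H(X)+H(Y)\bigr). \]
A minimiser exists by compactness. This is a variant of the functionals used in \cite{ggmt,rag}.

Since $H(X+Y)\geq\frac12(H(X)+H(Y))$, comparison with a pair of uniform variables gives
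\[ -\eta\bigl(H(X)+H(Y)\bigr)\leq\tau(X,Y)\leq\log K-2\eta\log|A|. \]
Neither entropy exceeds $\log|A|$, and so
\begin{equation}\label{large}
\min(H(X),H(Y))\geq\log|A|-\Delta/2.
\end{equation}
Together with \eqref{plun} this shows that
\begin{equation}\label{six}
H(V)\leq\min(H(X),H(Y))+\Delta
\end{equation}
for every variable $V$ with values in a set $kA-lA$, $k+l\leq6$.

The next lemma is the only other use that we make of minimality. Raghavan \cite[\S3]{rag} bounds the growth of a minimiser by conditioning it on a sum of its own copies. Here we condition on its sum with an arbitrary noise. The outcome resembles Stam's inequality for Fisher information \cite{stam}.

\begin{lemma}\label{stam}
For every integer $c$ and all independent $G$-valued variables $N,N'$ we have
\[ i(cX;N+N'+cY)+i(cY;N+N')\leq\theta\bigl(i(cX;N)+i(cY;N')\bigr). \]
\end{lemma}

\begin{proof}
Put $V=cX+N$ and $V'=cY+N'$. Conditioned on any values of $V$ and $V'$, the variables $X,Y$ are still independent and $A$-valued, so their value of $\tau$ is at least $\tau(X,Y)$. On averaging we get
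\[ H(X+Y|V,V')-\theta\bigl(H(X|V)+H(Y|V')\bigr)\geq\tau(X,Y), \]
that is,
\[ I(X+Y:V,V')\leq\theta\bigl(I(X:V)+I(Y:V')\bigr). \]
The right side here is the right side of the lemma. The left side is at least
\[ I(X+Y:V+V')=H(cX+cY+N+N')-H(N+N'), \]
which is the left side of the lemma.
\end{proof}

For $r\geq1$ let $\mathcal F_r$ be the list of the $4r$ variables $\pm2^jX$, $\pm2^jY$ with $0\leq j<r$. Let $Z_r$ be the sum of independent copies of all of them, and define the \emph{leakage} of a noise to be
\[ J_r(N|U)=\sum_{\xi\in\mathcal F_r}i(\xi;N|U). \]
The list is closed under negation, so $Z_r$ has a symmetric distribution and $J_r(-N|U)=J_r(N|U)$. When $r$ is understood we write $J$ and $Z$. Every occurrence of $Z$ stands for a fresh copy, independent of everything else.

\begin{lemma}\label{calculus}
Let $N$ and $N'$ be conditionally independent given $U$, and let $m\geq1$. Then
\begin{align}
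H(N+Z^{(m)}|U)&\leq H(N|U)+mJ(N|U),\label{absorb}\\
J(N+N'+Z|U)&\leq\tfrac12\theta\bigl(J(N|U)+J(N'|U)\bigr),\label{sum}\\
J(N|N+N',U)&\leq J(N|U)+J(N'|U).\label{fibre}
\end{align}
\end{lemma}

\begin{proof}
By averaging over $U$ we may assume that it is constant. For \eqref{absorb}, add the summands of $Z^{(m)}$ one at a time and use \eqref{kv}.

For \eqref{sum}, write $N''=N+N'+Z$. If $c=\pm2^j$ with $j<r$, then $Z$ has a copy of $cY$ among its summands. Hence \eqref{kv} and Lemma \ref{stam} give
\[ i(cX;N'')+i(cY;N'')\leq\theta\bigl(i(cX;N)+i(cY;N')\bigr). \]
Average this with the inequality in which $N$ and $N'$ are interchanged, and sum over $c$.

Finally, $i(\xi;N|N+N')=I(\xi:N+\xi,N+N')$, and the pair $(N+\xi,N+N')$ is a function of $(N+\xi,N'-\xi)$. So \eqref{fibre} follows on summing \eqref{two} over $\xi\in\mathcal F_r$.
\end{proof}

Iterating \eqref{sum} already reduces the leakage by any desired factor, at the price of a small power of that factor.

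\begin{lemma}\label{first}
There is an absolute constant $C_0\geq1$ with the following property. For all $r\geq1$ and $\rho\geq1$ there is a positive integer $m\leq C_0\rho^2$ such that
\[ J_r(Z_r^{(m)})\leq\Delta r/\rho,\qquad H(Z_r^{(m)})\leq\log|A|+C_0\rho^{1/10}\Delta r. \]
\end{lemma}

\begin{proof}
Each $\xi\in\mathcal F_r$ has a copy among the summands of $Z_r$. By \eqref{kv}, \eqref{mult} and \eqref{six} we have $i(\xi;Z_r)\leq\Delta$, and therefore $J_r(Z_r)\leq4\Delta r$.

Next, $Z_{r+1}$ is distributed as $2Z_r+Z_1$, and $Z_r$ has a copy of $X$ among its summands. Thus Lemma \ref{horner} gives
\[ H(Z_{r+1})\leq H(Z_r)+H(2X+Z_1)-H(X). \]
The variable $2X+Z_1$ lies in $4A-2A$, so that
\begin{equation}\label{digit}
H(2X+Z_1)-H(X)\leq\Delta.
\end{equation}
Also $H(Z_1)\leq\log|A|+\Delta$. By induction, $H(Z_r)\leq\log|A|+\Delta r$.

Put $N_k=Z_r^{(2^{k+1}-1)}$, so that $N_{k+1}$ is the sum of $Z_r$ and two copies of $N_k$. By \eqref{sum} we have $J_r(N_k)\leq4\theta^k\Delta r$. Then \eqref{absorb} gives $H(N_{k+1})-H(N_k)\leq8(2\theta)^k\Delta r$, whence
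\[ H(N_k)\leq\log|A|+(1+8k)(1.02)^k\Delta r. \]
Take the least $k$ with $4(0.51)^k\leq1/\rho$. It satisfies $k\leq1.5\log(4\rho)+1$, and the lemma follows with $m=2^{k+1}-1$.
\end{proof}

Sums and fibres, as in \eqref{sum} and \eqref{fibre}, are two of our operations. The third is multiplication by $2$. This shifts the list $\mathcal F_r$ by one place, so that only the place $j=0$ needs repair. What matters is that the cost of the repair has no factor $r$.

\begin{lemma}\label{double}
For every $\rho\geq1$ there is a $G$-valued variable $B$ such that, for all $r$ and all noises $(N|U)$ independent of $B$,
\begin{align*}
J_r(2N+B|U)&\leq J_r(N|U)+\Delta/\rho,\\
H(2N+B|U)&\leq H(N|U)+J_r(N|U)+3C_0\rho^{1/10}\Delta.
\end{align*}
\end{lemma}

\begin{proof}
Let $B=Z_1^{(m)}$ be given by the case $r=1$ of Lemma \ref{first}. Again we may take $U$ constant. The four members of $\mathcal F_r$ with $j=0$ contribute at most $J_1(B)\leq\Delta/\rho$ to $J_r(2N+B)$. Each of the others has the form $2\xi$ with $\xi\in\mathcal F_r$, and $i(2\xi;2N+B)\leq i(\xi;N)$. This proves the first inequality.

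For the second, Lemma \ref{horner} gives
\[ H(2N+B)\leq H(N+X)+H(2X+B)-H(X). \]
Here $H(N+X)\leq H(N)+J_r(N)$. By \eqref{kv} and \eqref{digit},
\[ H(2X+B)\leq H(B)+i(2X;Z_1)\leq H(B)+\Delta. \]
Finally $H(B)-H(X)\leq(C_0\rho^{1/10}+1)\Delta$ by \eqref{large}.
\end{proof}

\section{Nonexistence of extremal noises}\label{sec4}

We wish to show that each successive halving of the leakage costs substantially less entropy than the one before. For this we must rule out a long stretch over which every halving costs the same amount $s$. Fix $r$, and put $R=10^8$.

\begin{definition}
Let $\eps,s,\delta>0$. A noise $(N_0|U_0)$ is \emph{$(\eps,s,\delta)$-extremal} if $J(N_0|U_0)\leq\delta$ and if, for every real $\ell\in[-R,R]$, each noise with $J(N|U)\leq2^{-\ell}\delta$ satisfies
\[ H(N|U)\geq H(N_0|U_0)+s(\ell-\eps). \]
\end{definition}

A Gaussian behaves like this, but for a Gaussian the third operation costs an amount comparable to $s$. The next lemma says that such a cost is unavoidable.

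\begin{lemma}\label{noextremal}
There is an absolute constant $\eps\in(0,1/100]$ with the following property. Suppose that $\eta\leq\eps$ and $\delta\leq\eps s$. Suppose also that there is a variable $B$ such that
\begin{equation}\label{hyp}
\begin{aligned}
J(2N+B|U)&\leq J(N|U)+\eps\delta,\\
H(2N+B|U)&\leq H(N|U)+J(N|U)+\eps s
\end{aligned}
\end{equation}
for all noises $(N|U)$ independent of $B$. Then there is no $(\eps,s,\delta)$-extremal noise.
\end{lemma}

\begin{proof}
Suppose that $(N_0|U_0)$ is one. The argument has a bounded number of steps, so all constants implied by $O(\cdot)$ are absolute (they involve $R$). We shall reach a contradiction when $\eps$ is small enough. Normalise entropies by writing
\[ \bH(N|U)=\bigl(H(N|U)-H(N_0|U_0)\bigr)/s. \]
Say that a noise has \emph{level} $\ell$ if its leakage is at most $(1+O(\eps))2^{-\ell}\delta$. We only use levels with $|\ell|\leq R-1$. By extremality,
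\begin{equation}\label{level}
\bH(N|U)\geq\ell-O(\eps)\quad\text{for every noise of level }\ell.
\end{equation}
Every noise below has leakage $O(\delta)=O(\eps s)$. By \eqref{absorb}, adding a copy of $Z$ to it changes $\bH$ by only $O(\eps)$.

By a \emph{pair} $(N,N'|U)$ we mean two $G$-valued variables which are conditionally independent given $U$. Its \emph{height} and \emph{doubling} are
\[ a=\tfrac12\bigl(\bH(N|U)+\bH(N'|U)\bigr),\qquad \sigma=\bH(N+N'|U)-a\geq0. \]
The pair has level $\ell$ if the mean of its two leakages is at most $(1+O(\eps))2^{-\ell}\delta$. We then call $e=a-\ell$ its \emph{excess}. Selecting $N$ or $N'$ by a fair coin, and adjoining the coin to $U$, we obtain a noise of level $\ell$. So \eqref{level} shows that $e\geq-O(\eps)$.

The proof has two parts. We first construct a pair whose doubling is well below $1$, and then show that there can be no such pair.

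\medskip
\noindent\emph{A pair with small doubling.} We use the four variables from the endgame of \cite{ggmt}. Let $(N_k,U_k)$, $1\leq k\leq4$, be independent copies of $(N_0,U_0)$. In this part everything is conditioned on $(U_1,U_2,U_3,U_4)$, and we leave this out of the notation. Put
\[ P=N_1+N_2,\quad Q=N_1+N_3,\quad W=P-Q,\quad S=N_1+N_2+N_3+N_4. \]
By \eqref{fibre} the noise $(N_1|P)$ has level $-1$. Since $\bH(P)+\bH(N_1|P)=0$, we find from \eqref{level} that
\begin{equation}\label{twosum}
\bH(N_k+N_l)\leq1+O(\eps)\qquad(k\neq l).
\end{equation}
Two rounds of \eqref{sum} show that $S+Z^{(3)}$ has level $2$, and so
\begin{equation}\label{foursum}
\bH(S)\geq2-O(\eps).
\end{equation}
Hence $\bH(Q|S)=\bH(N_1+N_3)+\bH(N_2+N_4)-\bH(S)\leq O(\eps)$.

Conditioning on $P$ and $S$ is the same as conditioning on $N_1+N_2$ and $N_3+N_4$. It leaves $N_1$ and $N_3$ independent, each of level $-1$. By \eqref{sum} the noise $(Q+Z|P,S)$ has level $0$, so $\bH(Q|P,S)\geq-O(\eps)$. The roles of $P$ and $Q$ are symmetric, and we conclude that
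\begin{equation}\label{indep}
\bH(P|S)=\bH(Q|S)=O(\eps),\qquad I(P:Q|S)=O(\eps s).
\end{equation}

Now we use \eqref{hyp}, by way of the identity
\[ S=W+2N_3+(N_1+N_4). \]
Put $F=2N_3+B$ and $F'=N_1+N_4+Z$. As $W=N_2-N_3$, the variable $F'$ is independent of $(F,W)$. By \eqref{fibre} we have $J(N_3|W)\leq2\delta$, and the chain rule gives $\bH(N_3|W)=-\bH(W)$. Therefore
\[ J(F|W)\leq(2+\eps)\delta,\qquad\bH(F|W)\leq-\bH(W)+O(\eps). \]
By \eqref{sum} and \eqref{twosum},
\[ J(F')\leq\theta\delta,\qquad\bH(F')\leq1+O(\eps). \]
So \eqref{fibre} shows that $(F|F+F',W)$ has level $-\log_2(5/2)$. Using \eqref{level} we get
\begin{align*}
\bH(S|W)\leq\bH(F+F'|W)&=\bH(F|W)+\bH(F')-\bH(F|F+F',W)\\
&\leq-\bH(W)+1+\log_2(5/2)+O(\eps).
\end{align*}
In view of \eqref{foursum} this implies that
\begin{equation}\label{gain}
\bH(W|S)=\bH(W)+\bH(S|W)-\bH(S)\leq\log_2(5/4)+O(\eps).
\end{equation}

Thus, given $S$, the variables $P$ and $Q$ are nearly independent and have a small difference. We make them independent by the entropic Balog--Szemer\'edi--Gowers argument \cite{tao,ggmt}. Let $(P',Q')$ be a conditionally independent copy of $(P,Q)$ given $S$ and $W$, and put $E=P+Q'=P'+Q$. Submodularity gives
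\[ H(E|S)+H(E,P,Q|S)\leq H(E,P|S)+H(E,Q|S). \]
Each term on the right is at most $H(P|S)+H(Q|S)$, while
\[ H(E,P,Q|S)=H(P,Q,P',Q'|S)=2H(P,Q|S)-H(W|S). \]
It follows that $H(E|S,W)\leq H(E|S)\leq H(W|S)+2I(P:Q|S)$. We also have
\[ H(P|S,W)=H(Q'|S,W)=H(P,Q|S)-H(W|S). \]
By \eqref{indep} and \eqref{gain}, the pair $(P,Q'|S,W)$ therefore has doubling
\[ \sigma\leq2\bH(W|S)+O(\eps)\leq2\log_2(5/4)+O(\eps)<0.65. \]
Its height is at most $\bH(P|S)=O(\eps)$.

To find its level, note that $(P+\xi,S,W)$ is a function of $N_1+\xi$, $N_4-\xi$, $N_2$ and $N_3$. So \eqref{two} gives $J(P|S,W)\leq2\delta$. Given $S$ and $W$, the variable $Q'$ is distributed as a translate of $P$, and so it has the same leakage. The pair thus has level $-1$ and excess $e\leq1+O(\eps)$.

\medskip
\noindent\emph{There is no such pair.} We pass repeatedly to sums or fibres, as in \cite{ggmt} and in Ar\i kan's polarisation \cite{arikan}, keeping track of the potential
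\[ \Phi=\sigma+g(e),\qquad g(x)=\tfrac1{10}\sqrt{2+x}. \]
This is nonnegative, and $\Phi\leq0.9$ for the pair just constructed.

Let $(N,N'|U)$ be a pair of level $\ell$ with $\Phi\leq0.9$. Then $0\leq\sigma\leq0.9$ and $-O(\eps)\leq e\leq79$. Take copies $N_1,N_2$ of $N$ and copies $N_1',N_2'$ of $N'$, all four conditionally independent given $U$. Put $V=N_1+N_2'$ and $V'=N_1'+N_2$, and consider the pairs
\[ (V+Z,V'+Z\,|\,U)\qquad\text{and}\qquad(N_1,N_1'\,|\,V,V',U), \]
where the two copies of $Z$ are independent. We mark their parameters with $+$ and $-$ respectively. By \eqref{sum} and \eqref{fibre} their levels are $\ell+1$ and $\ell-1$. Their heights are $a_+=a+\sigma+O(\eps)$ and $a_-=a-\sigma$, so that
\[ e_\pm=e\mp(1-\sigma)+O(\eps). \]
Furthermore $a_++\sigma_+=\bH(V+V'|U)+O(\eps)$, and
\[ a_-+\sigma_-\leq\bH(N_1+N_1'|V+V',U)=2(a+\sigma)-\bH(V+V'|U). \]
Adding these we obtain $\sigma_++\sigma_-\leq2\sigma+O(\eps)$, which is the fibring inequality of \cite{ggmt}.

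On the interval $[-1.1,80]$ we have $g''\leq-3\cdot10^{-5}$. Since $0.1\leq1-\sigma\leq1$, it follows that
\[ \tfrac12(\Phi_++\Phi_-)\leq\Phi-1.5\cdot10^{-7}+O(\eps). \]
So one of the two new pairs has potential at most $\Phi-10^{-7}$. We may repeat this step $10^7$ times without the level leaving $[-R+1,R-1]$. The potential is then negative, which is the desired contradiction.
\end{proof}

\section{Finding a noise of small entropy}\label{sec5}

From now on $\eps$ is the constant of Lemma \ref{noextremal}, and we take $\eta=\eps$. Thus $\Delta$ is an absolute constant times $\log K$. We can now remove the factor $\rho^{1/10}$ from Lemma \ref{first} when $\rho=r^3$, if we allow an arbitrary noise.

\begin{lemma}\label{smallnoise}
There is an absolute constant $C_1$ such that for every $r\geq1$ there is a noise with
\[ J_r(N|U)\leq\Delta/r^2,\qquad H(N|U)\leq\log|A|+C_1\Delta r. \]
\end{lemma}

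\begin{proof}
For $t\geq0$ put
\[ \phi(t)=\inf\{H(N|U)-\log|A|:\ J_r(N|U)\leq2^{-t}\Delta r\}. \]
This is a nondecreasing function. Every noise satisfies
\[ H(N|U)\geq H(N+X|U)-J_r(N|U)\geq H(X)-J_r(N|U), \]
so \eqref{large} and Lemma \ref{first} give
\begin{equation}\label{phi}
-2\Delta r\leq\phi(t)\leq C_02^{t/10}\Delta r.
\end{equation}
Let $t_1=3\log_2r$ and $\kappa=\eps/R^2$, and let $M$ be a sufficiently large absolute constant. It is enough to prove that $\phi(t_1)\leq M\Delta r$. Suppose not, and compare $\phi$ with the increasing concave function
\[ \psi(t)=\bigl(M(1-\exp(-\kappa(t-R)))-2\bigr)\Delta r. \]
We have $\phi\geq\psi$ on $[0,R]$ by \eqref{phi}, and on $[t_1,\infty)$ by our supposition. On the other hand \eqref{phi} gives $\phi(R+1)<\psi(R+1)$, since $M$ is large. Hence $\mu=\inf_{t\geq0}(\phi(t)-\psi(t))$ is finite and negative. Choose $t_0\geq0$ and a noise $(N_0|U_0)$, of leakage at most $\delta=2^{-t_0}\Delta r$, such that
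\[ H(N_0|U_0)-\log|A|-\psi(t_0)<\min\bigl(0,\ \mu+\tfrac14\eps\psi'(t_1)\bigr). \]
Then $\phi(t_0)<\psi(t_0)$, so $R<t_0<t_1$. Put $s=\psi'(t_0)$. We have
\begin{equation}\label{sizes}
s\geq\psi'(t_1)\geq M\kappa\Delta r^{1/2},\qquad \Delta/r^2\leq\delta\leq s/(M\kappa).
\end{equation}

We claim that $(N_0|U_0)$ is $(\eps,s,\delta)$-extremal. Since $\psi''=-\kappa\psi'$, Taylor's theorem shows that for $|\ell|\leq R$
\[ \psi(t_0+\ell)\geq\psi(t_0)+s\ell-\tfrac12\kappa R^2\exp(\kappa R)s\geq\psi(t_0)+s\ell-\tfrac34\eps s. \]
So a noise of leakage at most $2^{-\ell}\delta$ has entropy at least
\[ \log|A|+\phi(t_0+\ell)\geq\log|A|+\mu+\psi(t_0+\ell)\geq H(N_0|U_0)+s(\ell-\eps), \]
as claimed.

It remains to check the hypotheses of Lemma \ref{noextremal}. By \eqref{sizes} we have $\delta\leq\eps s$ for large $M$. Take $B$ from Lemma \ref{double} with $\rho=r^2/\eps$. Then $\Delta/\rho\leq\eps\delta$, and
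\[ 3C_0\rho^{1/10}\Delta=3C_0\eps^{-1/10}r^{1/5}\Delta\leq\eps s, \]
again for large $M$. So \eqref{hyp} holds, and we have a contradiction.
\end{proof}

\section{From entropy back to sets}\label{sec6}

We take the three theorems in the order in which they depend on one another.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose first that $K<3/2$, and let $G_0$ be the stabiliser of $A+A$. Kneser's theorem (see \cite{tv}) states that $|A+A|\geq2|A+G_0|-|G_0|$. If $A$ met two cosets of $G_0$, this would be at least $\frac32|A|$. So $A$ lies in one coset. As $|G_0|\leq K|A|$, we may take $T=A$.

Now let $K\geq3/2$. Apply Lemma \ref{first} to $Z_1$, with $\rho=r$. We obtain a symmetric variable $B=Z_1^{(m)}$ with $m\leq C_0r^2$ and $i(X;B)\leq\Delta/r$. The quantity $i(X;B)$ is the mean of $\KL(x+B\,\|\,X+B)$ when $x$ is distributed as $X$. By Markov's inequality, $X$ lies with probability at least $1/2$ in the set
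\[ T=\{x\in A:\ \KL(x+B\,\|\,X+B)\leq2\Delta/r\}. \]
Consequently $H(X)\leq\log2+\frac12\log|T|+\frac12\log|A|$, and \eqref{large} gives
\[ |T|\geq\tfrac14\exp(-\Delta)|A|\geq K^{-C}|A|. \]

Let $c_1,\dots,c_n$, where $n=2r^2$, be a list in which each number $\pm2^j$ with $0\leq j<r$ appears $r$ times. The set that we have to estimate is
\[ \Sigma=c_1\cdot T+\dots+c_n\cdot T. \]
Take independent copies $B_k$ of $B$ and $X_k$ of $X$, and put
\[ N^*=\sum_{k=1}^n c_kB_k,\qquad N^{**}=\sum_{k=1}^n c_k(X_k+B_k). \]
If $y=\sum c_kx_k$ with all $x_k\in T$, then $y+N^*=\sum c_k(x_k+B_k)$. Divergence is additive over independent coordinates and cannot increase under a map, so
\[ \KL(y+N^*\,\|\,N^{**})\leq2n\Delta/r=4\Delta r\qquad\text{for all }y\in\Sigma. \]
Let $V$ be uniform on $\Sigma$. The mean of this divergence over $y\in\Sigma$ equals $i(V;N^*)+\KL(V+N^*\,\|\,N^{**})$. Therefore
\[ \log|\Sigma|=H(V)\leq H(V+N^*)\leq H(N^*)+4\Delta r. \]
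Finally, $N^*$ is distributed as $Z_r^{(2rm)}$. With the noise of Lemma \ref{smallnoise}, inequality \eqref{absorb} gives
\[ H(N^*)\leq H(N+N^*|U)\leq H(N|U)+2rmJ_r(N|U)\leq\log|A|+(C_1+2C_0)\Delta r. \]
Hence $|\Sigma|\leq K^{Cr}|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $r=h+\lceil\log_2L\rceil$, and let $T$ be the set given by Theorem \ref{thm3}. We apply Ruzsa's covering argument \cite{ruzsa}. Let $A_0\subseteq A$ be maximal subject to the translates $a+T$, $a\in A_0$, being disjoint. Then
\[ A\subseteq A_0+T-T,\qquad|A_0|\leq|A+A|/|T|\leq K^{C}. \]
The set $T-T$ is symmetric and contains $0$, and $|\lambda_i|<2^r$. Expanding $|\lambda_i|$ in base $2$, as in \cite{bukh}, we see that
\[ \lambda_i\cdot(T-T)\subseteq\sum_{j=0}^{r-1}2^j\cdot(T-T). \]
Since $h\leq r$, it follows that
\[ \sum_{i=1}^h\lambda_i\cdot A\subseteq\sum_{i=1}^h\lambda_i\cdot A_0+\sum_{j=0}^{r-1}2^j\cdot(rT-rT). \]
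The set on the right has at most $|A_0|^hK^{Cr}|A|$ elements, which is a bound of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound is Theorem \ref{thm1}. For the lower bounds we use two standard examples in $\Z$ and let $n\to\infty$.

The interval $A=\{1,\dots,n\}$ has $|A+A|<2|A|$. Since the $\lambda_i$ are coprime, Bukh's lower bound \cite[Theorem 2]{bukh} gives $|\sum\lambda_i\cdot A|\geq Ln-o(n)$. Hence $2^p\geq L$.

Next take $A=\{q,q^2,\dots,q^n\}$ with $q>2L$. Trivially $|A+A|\leq n|A|$, while the $\binom nh$ sums $\lambda_1q^{k_1}+\dots+\lambda_hq^{k_h}$ with $k_1<\dots<k_h$ are distinct. Thus $n^{p+1}\geq\binom nh$, and so $p\geq h-1$.
\end{proof}

\end{document}
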